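\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Antibasic cohomology is not a foliated homotopy invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R30; 53C12; 58A12}
\keywords{foliation, antibasic cohomology, homotopy invariance, flat function}

\begin{abstract}
Habib and Richardson proved that the antibasic cohomology groups of a Riemannian foliation are foliated homotopy invariants, and they asked whether this holds for every foliation. We show that it does not. There are two flows on the $4$-torus, arbitrarily close to a circle fibration, that are smoothly foliated homotopy equivalent and have different finite antibasic Betti numbers. For every positive leaf dimension and every codimension $q\geq 4$, the $k$th antibasic Betti number is a foliated homotopy invariant exactly when $k\geq q$. We also prove that invariance does hold for arbitrary foliations if the homotopies are transverse to the foliations, and in particular if they are leafwise.
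\end{abstract}

\maketitle

\section{Introduction}

De Rham cohomology is a homotopy invariant because forms can be pulled back, and because a smooth homotopy $H$ produces an operator $h$ with
\[
H_1^*-H_0^*=dh+hd.
\]
Suppose that a closed oriented $n$-manifold $M$ carries a foliation $\F$ of dimension $p$ and codimension $q$. A form $\beta$ is basic if $Y\lrcorner\beta=0$ and $Y\lrcorner d\beta=0$ for all $Y$ tangent to $\F$. If every $H_t$ takes leaves into leaves, then the operators above preserve the complex $\Omega_b(M)$ of basic forms. Thus the basic cohomology $H_b^*(M,\F)$ is invariant under smooth foliated homotopy equivalences \cite{BR}.

Habib and Richardson \cite{HR} introduced a complementary theory. Given a metric, let $\Omega_a(M)$ consist of the smooth forms that are $L^2$-orthogonal to $\Omega_b(M)$. The codifferential preserves this space, and the antibasic cohomology is
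\[
H_a^k(M,\F)=\frac{\ker\left(\delta:\Omega_a^k\to\Omega_a^{k-1}\right)}{\operatorname{im}\left(\delta:\Omega_a^{k+1}\to\Omega_a^{k}\right)}.
\]
Its dimension $h_a^k$ does not depend on the metric \cite[Theorem 2.1]{HR}. For Riemannian foliations, they proved a Hodge theorem and deduced that $h_a^k$ is a foliated homotopy invariant \cite[Corollary 6.9]{HR}. They asked whether the Riemannian hypothesis can be removed \cite[Problem 1]{HR}. We know of no later work on this question.

In this paper we answer it in the negative. Our main result, Theorem \ref{mainTheorem}, gives for all $p\geq1$ and $q\geq3$ arbitrarily many smoothly foliated homotopy equivalent foliations whose antibasic Betti numbers are finite and pairwise different in each of the degrees $1,\dots,q-1$. For $q\geq4$ it does the same in degree $0$. The smallest example is a pair of flows on $\T^4$ with
\[
(h_a^0,\dots,h_a^4)=(0,3,4,3,1)\qquad\text{and}\qquad(0,4,5,3,1).
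\]
All of these foliations can be taken arbitrarily close to a fibration, which is Riemannian.

Section \ref{generalSection} contains the invariance results that hold without a Riemannian hypothesis. By Proposition \ref{topProp}, $h_a^k$ is invariant if $k\geq q$ or $q=1$. Hence our range of degrees is optimal for all $q\geq4$ (Corollary \ref{sharpCor}). The only pairs $(q,k)$ that we do not decide are $(2,0)$, $(2,1)$ and $(3,0)$. In Theorem \ref{transverseTheorem} we prove invariance in all degrees under homotopy equivalences whose homotopies are transverse. The proof uses the device of Hilsum and Skandalis \cite{HS} of thickening a map to a submersion. For leafwise homotopy equivalences, the corresponding statement about Haefliger cohomology is proved in \cite[Section 6]{BH}. Proposition \ref{currentProp} shows that the Riemannian theorem extends to all foliations if smooth forms are replaced by currents, so our examples exhibit a failure of regularity.

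The counterexamples are built from a function $\tau\geq0$ on a surface. Any smooth map of the surface that preserves $\tau$ induces a foliated map, while the antibasic cohomology detects the homology of the \emph{interior} of the support of $\tau$ (Section \ref{computationSection}). In Sections \ref{levelSection} and \ref{planeSection} we construct a smooth homotopy equivalence that preserves $\tau$ and turns two squares with a common side into two squares with only a common corner. The main difficulty is to deform the identity smoothly into a map of lower rank while preserving $\tau$, and we do this with doubly exponentially flat functions. The patching argument is modeled on Dold's treatment of shrinkable maps \cite{Do}. Section \ref{mainSection} proves the main theorem, and Section \ref{examplesSection} gives the examples of lowest dimension.

\section{Antibasic cohomology and foliated maps}\label{generalSection}

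Smooth means $C^\infty$, and all foliated manifolds are closed and oriented. A smooth map is \textbf{foliated} if it takes each leaf into a leaf. A \textbf{smooth foliated homotopy} is a smooth map $H:M\times[0,1]\to M'$ such that each $H_t$ is foliated. The definition in \cite{HR} asks only that $H$ be continuous and that each $H_t$ be smooth and foliated. Our counterexamples use smooth homotopies, so they apply to both definitions.

The Hodge star takes $\Omega_a^k(M)$ isomorphically onto
\[
\A_k(M)=\Big\{\alpha\in\Omega^{n-k}(M):\int_M\beta\wedge\alpha=0\text{ for all }\beta\in\Omega_b^k(M)\Big\},
\]
and it takes $\delta$ to $\pm d$; compare \cite[Remark 6.3]{HR}. Therefore
\begin{equation}\label{dualFormula}
H_a^k(M,\F)\cong H_k(\A(M),d),
\end{equation}
and we use this description throughout.

\begin{proposition}\label{topProp}
If $k\geq q$, then
\[
h_a^k=\dim H^k(M)-\operatorname{rank}\left(H_b^k(M,\F)\to H^k(M)\right).
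\]
If $q=1$, then $h_a^0=0$. Consequently, among foliations of codimension $q$, the number $h_a^k$ is a foliated homotopy invariant if $k\geq q$ or $q=1$.
\end{proposition}

\begin{proof}
Let $k\geq q$. Then $\A_{k+1}=\Omega^{n-k-1}(M)$, and every basic $k$-form is closed. By \eqref{dualFormula}, $H_a^k$ is the annihilator in $H^{n-k}(M)$ of the image of $H_b^k$. Poincar\'e duality gives the formula. A foliated homotopy equivalence and its homotopy inverse both induce isomorphisms on $H^k$, and each maps the image of basic cohomology into the image of basic cohomology. So the rank is invariant.

Let $q=1$ and $\alpha\in\A_0$. Since locally constant functions are basic, $\alpha=d\eta$. The functional $\beta\mapsto\int\beta\wedge\eta$ on $\Omega_b^1$ vanishes on $d\Omega_b^0$, so it descends to $H_b^1$. This group injects into $H^1(M)$, because a function with basic differential is basic. Hence the functional is also given by a closed form $\eta_0$. Then $\eta-\eta_0\in\A_1$ and $\alpha=d(\eta-\eta_0)$.
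\end{proof}

We regard $\alpha\in\Omega^{n-k}(M)$ as the $k$-current $\beta\mapsto\int\beta\wedge\alpha$, and we call a current \textbf{antibasic} if it vanishes on all basic forms. Thus $\A(M)$ consists of the smooth antibasic currents. Pushforward by a foliated map preserves antibasic currents. So does the transpose of the operator $h$ of a smooth foliated homotopy, since $h$ preserves basic forms. However, these operators need not preserve smoothness.

A foliated map is \textbf{transverse} if it induces surjections on the normal spaces of the foliations. A smooth foliated homotopy $H$ is \textbf{leafwise} if each path $t\mapsto H_t(x)$ lies in a leaf.

\begin{theorem}\label{transverseTheorem}
Let $f:(M,\F)\to(M',\F')$ and $g:(M',\F')\to(M,\F)$ be foliated maps between arbitrary foliations. Suppose that $gf$ and $fg$ are smoothly homotopic to the identity through transverse foliated maps. Then $H_a^k(M,\F)\cong H_a^k(M',\F')$ for all $k$. In particular, this holds if the two homotopies are leafwise.
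\end{theorem}

\begin{proof}
Let $D$ be an open ball with a compactly supported top-degree form $\omega$ of integral $1$. Let $\Phi:M\times D\to M'$ be a submersion such that each $\Phi_v=\Phi(\cdot,v)$ is foliated. The chain map
\[
\Phi_\#=\int_D(\Phi_v)_*\,\omega(v)
\]
preserves antibasic currents. Up to sign, $\Phi_\#\alpha$ is the integral of $\alpha\wedge\omega$ over the fibers of $\Phi$, so it is smooth if $\alpha$ is. Thus $\Phi_\#$ maps $\A(M)$ to $\A(M')$.

Let $\Phi^t$ be a smooth homotopy of such submersions. Averaging the transposed homotopy operators over $D$ gives a chain homotopy from $\Phi^0_\#$ to $\Phi^1_\#$ that preserves antibasic currents. It also preserves smoothness. Indeed, up to sign it integrates $\alpha\wedge\omega$ over the fibers of the submersion $(x,v,t)\mapsto(\Phi^t(x,v),t)$ and then integrates over $t\in[0,1]$.

For each foliation, fix vector fields $Y_1,\dots,Y_l$ that span its tangent distribution, and put $\varphi_v=\exp(v_1Y_1)\circ\dots\circ\exp(v_lY_l)$. Choose a ball $D\subset\R^l$ about $0$ so small that $v\mapsto\varphi_v(y)$ is a submersion of $D$ into the leaf of $y$, for every $y$. If $f$ is any transverse foliated map, then $(x,v)\mapsto\varphi'_v(f(x))$ is a submersion. Let $f_!$ be the map it induces on antibasic cohomology.

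By the preceding paragraph, $f_!$ is unchanged by smooth homotopies through transverse foliated maps. The homotopy $\varphi_{tv}$ shows that $\mathrm{id}_!$ is the identity. If $f$ and $g$ are transverse, the homotopy $\varphi_w\circ g\circ\varphi'_{tv}\circ f$, with parameter $(v,w)$, shows that $g_!f_!=(gf)_!$.

Under the hypotheses of the theorem, $gf$ and $fg$ induce isomorphisms of normal spaces. Hence the codimensions agree and $f,g$ are transverse. It follows that $f_!$ and $g_!$ are inverse to each other. Finally, if $H$ is a leafwise homotopy from the identity, then $H_t$ acts on normal spaces by linear holonomy, so $H_t$ is transverse.
\end{proof}

\begin{proposition}\label{currentProp}
For arbitrary foliations, the homology of the complex of antibasic currents is invariant under smooth foliated homotopy equivalences. For oriented Riemannian foliations, it is isomorphic to the antibasic cohomology.
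\end{proposition}

\begin{proof}
The first statement follows from the observations before Theorem \ref{transverseTheorem}. The antibasic currents form the continuous dual of the Fr\'echet complex $\Omega(M)/\Omega_b(M)$. For a Riemannian foliation with a bundle-like metric, the orthogonal projection $P_a$ identifies this quotient with $(\Omega_a,P_ad)$. The cohomology of the latter is finite dimensional and isomorphic to $H_a^*$ by \cite[Corollary 6.2 and Remark 6.6]{HR}. A Fr\'echet complex with finite-dimensional cohomology has differentials with closed range, so the homology of its dual is the dual of its cohomology.
\end{proof}

\section{Level homotopies and flat functions}\label{levelSection}

A \textbf{level space} is a smooth manifold $X$ with a continuous function $\sigma_X:X\to\R$. A \textbf{level map} is a smooth map $u:Y\to X$ with $\sigma_X\circ u=\sigma_Y$. A \textbf{level homotopy} is a smooth homotopy through level maps. After reparametrizing time, level homotopies can be concatenated.

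We call $X$ \textbf{flexible} if any two level maps from any level space into $X$ are level homotopic. If $X$ is flexible, then so is $\{|\sigma_X|<\epsilon\}$. If the identity of $X$ is level homotopic to a map into a flexible open subset, then $X$ is flexible.

\begin{lemma}\label{extensionLemma}
Let $X$ be flexible, let $Y$ admit a level map into $X$, and let $A\subset Y$ be closed.
\begin{enumerate}
\item[(a)] A level map into $X$ defined near $A$ agrees near $A$ with a level map defined on all of $Y$.
\item[(b)] Two level maps $Y\to X$ that agree near $A$ are joined by a level homotopy that is stationary near $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u$ be defined on an open set $Y_0\supset A$, and let $v:Y\to X$ be a level map. Choose a level homotopy $H$ from $v|_{Y_0}$ to $u$. Choose a smooth $\chi:Y\to[0,1]$ that is supported in $Y_0$ and equals $1$ near $A$. The required map is $H(y,\chi(y))$ on $Y_0$ and $v$ elsewhere.

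(b) Let $u_0,u_1$ agree near a closed neighborhood $A_1$ of $A$. Apply (a) to $Y\times\R$ and its closed subset
\[
(A_1\times\R)\cup\big(Y\times(\R\setminus(0,1))\big),
\]
using $u_0$ near $t\leq0$, $u_1$ near $t\geq1$, and their common value near $A_1\times\R$.
\end{proof}

Fix a smooth nondecreasing function $\psi:\R\to[0,1]$ such that
\[
\psi=0\text{ on }(-\infty,0],\qquad
\psi(y)=\exp\big(-e^{1/y^2}\big)\text{ on }(0,\tfrac12],\qquad
\psi=1\text{ on }[1,\infty).
\]

\begin{lemma}\label{flatLemma}
Let $G=\{(y,z):0<y\leq z,\ \psi(z)\geq\psi(y)^{2/3}\}$. On $G$, the function $\psi(y)/\psi(z)$ and each of its partial derivatives are $O(y^j)$ as $y\to0$, for every $j$, uniformly in $z$. The set $G$ contains all $(y,z)$ with $0<y\leq\frac14$ and $z\geq2y$.
\end{lemma}

\begin{proof}
Every derivative of $\log\psi$ is $O(e^{2/y^2})$ on $[y,\infty)$. Hence every derivative of the quotient is bounded on $G$ by
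\[
Ce^{C/y^2}\,\frac{\psi(y)}{\psi(z)}\leq C\exp\Big(\frac{C}{y^2}-\frac13e^{1/y^2}\Big).
\]
The last statement follows from $e^{1/(4y^2)}\leq\frac23e^{1/y^2}$.
\end{proof}

In particular, if smooth functions $y,z$ satisfy $z\geq y$ where $y>0$, and $(y,z)\in G$ for small $y>0$, then $\psi(y)/\psi(z)$ extends smoothly by zero across $\{y\leq0\}$.

The next lemma is the analytic core of the construction. It deforms the identity of the plane through the maps $(x,y)\mapsto(a_t(y)x,m_t(y))$, which preserve $x\psi(y)$, until the line $y=0$ is collapsed to a point.

\begin{lemma}\label{pushLemma}
There are smooth functions $a_t(y)\in[0,1]$ and $m_t(y)\in\R$ of $(t,y)\in[0,1]\times\R$, with $a_0=1$ and $m_0(y)=y$, of each of the following two types.
\begin{enumerate}
\item[(a)] We have $a_t(y)\psi(m_t(y))=\psi(y)$. For $y\geq2$, $a_t(y)=1$ and $m_t(y)=y$. For $y\leq2$, $m_t(y)\leq2$. Finally, $m_1>1$ everywhere.
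\item[(b)] We have $a_t(y)\psi(|m_t(y)|)=\psi(|y|)$ and $\sgn m_t(y)=\sgn y$. Moreover $m_1(y)=4y$, and $a_1$ vanishes to infinite order at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both deformations have the same first stage. Let $\theta(t)=e^{-1/t^2}$ for $t>0$ and $\theta(t)=0$ for $t\leq0$. Let $\lambda:[-1,1]\to[0,1]$ be smooth, with $\lambda(-1)=0$ and $\lambda=1$ on $[-\frac12,1]$. For $|t|\leq1$ and $|y|\leq\frac14$, put
\[
\nu=\lambda(t)\frac{e^{-1/y^2}}{t^2+y^2}+\theta(t),\qquad
m=y\big(1+y^2\log(1-\nu)\big)^{-1/2},
\]
where the first term of $\nu$ is $0$ on $y=0$. These functions are smooth, $0\leq\nu\leq\frac12$, and $|y|\leq|m|\leq2|y|$. For $y\neq0$ we have $e^{1/m^2}=(1-\nu)e^{1/y^2}$, so $\psi(|m|)=\psi(|y|)^{1-\nu}$. We therefore set
\begin{equation}\label{aFormula}
a=\psi(|y|)^{\nu}=\exp\Big(-\frac{\lambda(t)}{t^2+y^2}\Big)\exp\big(-\theta(t)e^{1/y^2}\big).
\end{equation}

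We claim that $a$ extends smoothly across $y=0$. The second factor equals $1$ for $t\leq0$, and it extends smoothly by zero across $\{y=0,\ t>0\}$. So only the origin is in question. For $t>0$ and $y\neq0$, the second factor is $\Gamma(w)$, where
\[
\Gamma(w)=\exp(-e^w),\qquad w=y^{-2}-t^{-2}.
\]
For $i\geq1$ we have $|\Gamma^{(i)}(w)|\leq C_ie^{-|w|}$. Each derivative of $w$ is bounded by a constant times a power of
\[
\max(y^{-2},t^{-2})\leq|w|+2r^{-2},\qquad r^2=t^2+y^2.
\]
Thus each derivative of the second factor is $O(r^{-C})$ for some $C$. Near the origin the first factor is $e^{-1/r^2}$, and the claim follows.

At $t=-1$ we have $(a,m)=(1,y)$. Replace $t$ by $-1+2t\chi(y)$, where now $0\leq t\leq1$, and where $\chi:\R\to[0,1]$ is smooth, supported in $(-\frac14,\frac14)$, and equal to $1$ near $0$. Extend by $(1,y)$ for $|y|\geq\frac14$. This is the first stage. It satisfies both
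\[
a\psi(m)=\psi(y)\qquad\text{and}\qquad a\psi(|m|)=\psi(|y|).
\]
Denote its final value by $(\bar a,\bar m)$. Near $y=0$ the final value of $\nu$ is at least $e^{-1}>\frac13$. Hence $(|y|,|\bar m|)\in G$ for small $y\neq0$, and $\bar a$ vanishes to infinite order at $0$.

For (b), continue with $m=(1-t)\bar m+4ty$ and $a=\psi(|y|)/\psi(|m|)$, where $a=0$ on $y=0$. Since $|m|\geq|\bar m|$, Lemma \ref{flatLemma} shows that $a$ is smooth and vanishes to infinite order on $y=0$.

For (a), first keep $\bar m$ fixed and multiply $\bar a$ by $1-t$ on $y<0$. This is smooth because $\bar a$ vanishes to infinite order at $0$. Next choose a smooth $\ell$ with $\ell(y)=y$ for $y\geq2$ and $\max(y,\frac32)\leq\ell(y)\leq2$ for $y\leq2$. Then $\ell\geq\bar m$. Continue with $m=(1-t)\bar m+t\ell$, with $a=\psi(y)/\psi(m)$ for $y>0$, and with $a=0$ for $y\leq0$. Again $a$ is smooth by Lemma \ref{flatLemma}.
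\end{proof}

\section{A level homotopy equivalence of the plane}\label{planeSection}

Write $x^+=\max(x,0)$. Let $S$ and $S'$ be the strip $(-1,1)\times\R$ with the respective functions
\[
\sigma_S=x^+\sgn(y)\,\psi(|y|),\qquad
\sigma_{S'}=(x\sgn y)^+\sgn(y)\,\psi(|y|).
\]
The first is nonzero on two adjacent quadrants, and the second on two opposite quadrants.

\begin{lemma}\label{stripLemma}
The spaces $S$ and $S'$ are flexible, and there are level maps $S\to S'$ and $S'\to S$.
\end{lemma}

\begin{proof}
Let $(a_t,m_t)$ be as in Lemma \ref{pushLemma}(b). The formula
\[
(x,y)\mapsto(\sgn(y)a_1(y)x,\,4y)
\]
is smooth, and it defines a level map in each direction.

The following argument applies to both strips. Choose a smooth $\kappa:\R\to[0,1]$ with $\kappa=0$ on $(-\infty,-\frac12]$ and $\kappa=1$ on $[0,\infty)$. Put
\[
Q(y,z)=\kappa(z/y)\,\frac{\psi(|y|)}{\psi(4|y+z|)}\quad\text{if }y\neq0\text{ and }z/y>-\tfrac12,
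\]
and $Q=0$ elsewhere. Where the formula applies, $4|y+z|\geq2|y|$. The derivatives of $\kappa(z/y)$ grow at most like powers of $1/|y|$. By Lemma \ref{flatLemma}, $Q$ is smooth. Also $0\leq Q\leq1$ and $Q(y,0)=a_1(y)$.

Let $(x_0,y_0)$ and $(x_1,y_1)$ be level maps from $Y$ to the strip. The level homotopy $(a_t(y_0)x_0,m_t(y_0))$ joins the first map to the value at $t=0$ of
\begin{equation}\label{joinFormula}
\big(Q(y_0,ty_1)\,x_0,\ 4(y_0+ty_1)\big),\qquad0\leq t\leq1.
\end{equation}
We check that \eqref{joinFormula} is a level homotopy. Where $\sigma_Y\neq0$, both $y_0$ and $y_1$ have the sign of $\sigma_Y$. There $\kappa=1$, and the level is preserved by the definition of $Q$. Where $\sigma_Y=0$, either $Q=0$, or the two coordinates in \eqref{joinFormula} have the same signs as $x_0$ and $y_0$. In both cases the level is $0$.

Treating the second map in the same way, we obtain two level maps with the same second coordinate $4(y_0+y_1)$. For fixed $y$, the functions $\sigma_S$ and $\sigma_{S'}$ are monotone in $x$. So linear interpolation between these two maps is a level homotopy.
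\end{proof}

We now complete the quadrants to squares. Fix a smooth nondecreasing $\rho$ with $\rho(x)=x$ for $x\leq1$ and $\rho(x)=\frac32$ for $x\geq2$. The function
\[
s(x,y)=\rho(x)^+\,\psi\big(y\,\psi(4-x)\big)\,\psi(4-y)
\]
is nonnegative, and it is positive exactly on $(0,4)^2$. Define
\[
\sigma(x,y)=s(x,y)-s(x,-y),\qquad
\sigma'(x,y)=s(x,y)-s(-x,y+4).
\]
Their supports are $[0,4]\times[-4,4]$ and $[0,4]^2\cup[-4,0]^2$, respectively. Let $J(x,y)=(-x,-4-y)$ be the half turn about $z_0=(0,-2)$. Put $\epsilon=\frac12\psi(\frac12)$ and
\[
C_+=\{x\geq1,\ y\geq2\},\qquad C_-=\{x\geq1,\ y\leq-2\}.
\]
We consider the level spaces
\[
X=\{|\sigma|<\epsilon\}\setminus(C_+\cup C_-),\qquad
X'=\{|\sigma'|<\epsilon\}\setminus(C_+\cup JC_-),
\]
with the functions $\sigma$ and $\sigma'$.

\begin{lemma}\label{modelLemma}
The spaces $X$ and $X'$ are flexible, and there are level maps $X\to X'$ and $X'\to X$.
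\end{lemma}

\begin{proof}
Let $(a_t,m_t)$ be as in Lemma \ref{pushLemma}(a). We deform $X$ and $X'$ by level homotopies into the region $|x|<1$, $|y|<3$.

\emph{Step 1: the $x$-direction in $X$.} The set $X\cap\{x>\frac12\}$ misses the lines $|y|=2$, because $s(x,2)=x>\epsilon$ for $\frac12<x<1$. Hence
\[
L=X\cap\{x>\tfrac12,\ |y|<2\}
\]
is open and closed in this set. It contains $X\cap\{x\geq1\}$, and on it
\[
\sigma=\rho(x)\sgn(y)\,\psi\big(|y|\psi(4-x)\big).
\]
On $L$ apply the homotopy
\begin{equation}\label{armFormula}
(x,y)\mapsto\big(4-m_t(4-x),\ a_t(4-x)y\big).
\end{equation}
It is stationary for $x\leq2$, so it extends by the identity to $X$. It preserves the set $x\geq2$, where $\rho$ is constant. It also preserves $y\psi(4-x)$ and does not increase $|y|$. Thus it is a level homotopy of $X$, and its final map has image in $\{x<3\}$.

On $L\cap\{x<3\}$ we have $\sigma=\rho(x)\sgn(y)\psi(|y|)$. Choose a smooth $\zeta$ with $\zeta(x)=x$ for $x\leq\frac34$ and $\frac34\leq\zeta(x)\leq\min(x,\frac78)$ for $x\geq\frac34$. Put
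\[
x_t=(1-t)x+t\zeta(x),\qquad c=\rho(x)/\rho(x_t)\geq1.
\]
Since $c\,\psi(|y|)=|\sigma|/\rho(x_t)<\psi(\frac12)$, there is a unique $y_t\in(-\frac12,\frac12)$ with the sign of $y$ and with $\psi(|y_t|)=c\,\psi(|y|)$. Explicitly,
\begin{equation}\label{slideFormula}
y_t=y\Big(1+y^2\log\big(1-e^{-1/y^2}\log c\big)\Big)^{-1/2}.
\end{equation}
So $y_t$ is smooth, and $y_t-y$ vanishes to infinite order on $y=0$. The level homotopy $(x_t,y_t)$ is stationary for $x\leq\frac34$ and ends in $\{x<1\}$. On the half-plane $x\leq0$, where $\sigma=0$, we deform $x$ linearly to $-\zeta(-x)$. We have now deformed $X$ into $X\cap\{|x|<1\}$.

\emph{Step 2: the $x$-direction in $X'$.} For the same reason as before,
\[
L_+=X'\cap\{x>\tfrac12,\ y<2\}
\]
is open and closed in $X'\cap\{x>\frac12\}$ and contains $X'\cap\{x\geq1\}$. On it, $\sigma'=\rho(x)\psi(y\psi(4-x))$. Apply \eqref{armFormula} and then $(x_t,y_t)$, where now $y_t$ is given by \eqref{slideFormula} for $y>0$ and $y_t=y$ for $y\leq0$. This deforms $X'$ into $\{x<1\}$.

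The map $(x,y)\mapsto(-x,y+4)$ takes $X'\cap\{x<-\frac12\}$ onto $X'\cap\{x>\frac12\}$ and changes the sign of $\sigma'$. Conjugating by it, we treat the left side in the same way. So $X'$ deforms into $X'\cap\{|x|<1\}$.

\emph{Step 3: the $y$-direction.} On the strip $|x|<1$, which misses $C_\pm$ and $JC_-$, we have
\[
\sigma=\sigma_S\cdot\psi(4-|y|),\qquad\sigma'=\sigma_{S'}\cdot\psi(4-|y|).
\]
For both functions, the formula
\[
(x,y)\mapsto\big(a_t(4-|y|)x,\ \sgn(y)(4-m_t(4-|y|))\big)
\]
is a level homotopy. It is stationary for $|y|\leq2$ and ends in $\{|y|<3\}$.

On $(-1,1)\times(-3,3)$ we have $\sigma=\sigma_S$ and $\sigma'=\sigma_{S'}$. Stretch $(-3,3)$ onto $\R$ by a diffeomorphism that is the identity on $[-1,1]$. This identifies the parts of $X$ and $X'$ in that rectangle with $\{|\sigma_S|<\epsilon\}$ and $\{|\sigma_{S'}|<\epsilon\}$. The result follows from Lemma \ref{stripLemma}.
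\end{proof}

Let $\Delta_\pm$ be small closed discs about $(2,\pm2)$, contained in the open sets $\{\pm\sigma>\epsilon\}$.

\begin{proposition}\label{planeProp}
There are smooth, compactly supported functions $\tau_0,\tau_1:\R^2\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] The support of $\tau_0$ is a rectangle containing $\Delta_\pm$. Up to a diffeomorphism of $\R^2$, the support of $\tau_1$ is the union of two squares that meet only in a common corner, and each square contains one of $\Delta_\pm$. Both functions equal $1$ near $\Delta_\pm$.
\item[(b)] There are level maps $f:(\R^2,\tau_0)\to(\R^2,\tau_1)$ and $g:(\R^2,\tau_1)\to(\R^2,\tau_0)$, and level homotopies from $gf$ and $fg$ to the identity.
\item[(c)] All the maps in \textup{(b)}, including each stage of the homotopies, are the identity near $\Delta_\pm$ and outside a fixed compact set. They preserve the complement of $\Delta_+\cup\Delta_-$.
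\end{enumerate}
\end{proposition}

\begin{proof}
Let $A_\pm=C_\pm\cup\{\pm\sigma\geq\epsilon\}$. These sets are closed, and
\[
\R^2\setminus X=A_+\cup A_-,\qquad\R^2\setminus X'=A_+\cup JA_-.
\]
The set $A_+$ lies in $\{x>0,\ y>0\}$, where $\sigma'=\sigma$. The set $A_-$ lies in $\{x>0,\ y<0\}$, where $\sigma'\circ J=\sigma$.

We construct a diffeomorphism $\Theta$ of $\R^2$ that preserves each circle about $z_0$, is the identity near $A_+$, and equals $J$ near $A_-$. Use polar coordinates $(r,\phi)$ about $z_0$. On each circle, $A_-$ and $A_+$ lie in disjoint compact subintervals of $-\frac\pi2<\phi<\frac\pi2$, with $A_-$ first. Hence, locally in $r$, there is an increasing diffeomorphism of $\R$ that commutes with translation by $2\pi$, equals $\phi-\pi$ near $A_-$, and equals $\phi$ near $A_+$. For $r<2$ we take $\phi-\pi$. These conditions are convex, so a partition of unity in $r$ gives $\Theta$.

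Put $\sigma_0=\sigma$ and $\sigma_1=\sigma'\circ\Theta$. Then $\Theta(X)=X'$. Both $\sigma$ and $\sigma'$ vanish for $r\geq8$, so $\sigma_0=\sigma_1$ near the closed set
\[
A=A_+\cup A_-\cup\{r\geq9\}.
\]
Choose a closed neighborhood $A_1$ of $A$ in $\R^2$ near which they still agree.

By Lemma \ref{modelLemma}, $(X,\sigma_0)$ and $(X,\sigma_1)$ are flexible and admit level maps to each other. Lemma \ref{extensionLemma}(a) gives level maps $f,g$ between them that are the identity near $A_1\cap X$. Lemma \ref{extensionLemma}(b) gives level homotopies from $gf$ and $fg$ to the identity that are stationary near $A_1\cap X$. All of these extend smoothly by the identity to $\R^2$. They satisfy (c), because they map $X$ into $X$ and $\Delta_\pm\subset A_\pm$.

Finally, let $\tau_i=\psi(|\sigma_i|/\epsilon)$. The function $\psi(s/\epsilon)$ is smooth, since it is unchanged when $\rho(x)^+$ is replaced by $\rho(x)$ in the definition of $s$. Each $\tau_i$ is a sum of two copies of this function composed with diffeomorphisms, so it is smooth. Properties (a) and (b) follow.
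\end{proof}

\section{The antibasic cohomology of a class of foliations}\label{computationSection}

Let $\T^l=\R^l/\mathbb{Z}^l$ and $F=\T^{q-2}$, where $q\geq3$. We use a vector field $V$ on $F$, with support $K$, of one of two types.
\begin{enumerate}
\item[(I)] $V=\sum_i\sin(2\pi z_i)\,\partial_{z_i}$. Here $K=F$, and $V$ has a hyperbolic sink with dense basin.
\item[(II)] $q\geq4$, and $K$ is the union of two small closed balls that are externally tangent. On the ball with center $c$, $V=-\chi_c(z)(z-c)$, where $\chi_c$ is a smooth bump function that is positive exactly on the open ball. Each open ball is the basin of a hyperbolic sink.
\end{enumerate}
Let $W$ be the interior of $K$. It is $F$ in case (I) and a disjoint union of two open balls in case (II).

Let $B$ be a closed oriented surface, and let $\tau\geq0$ be a smooth function on $B$. Put $T=B\times F$ and $M=T\times\T^p$. Let $\F_\tau$ be the foliation of $M$ spanned by the commuting vector fields
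\[
\partial_{t_1}+\tau V,\quad\partial_{t_2},\ \dots,\ \partial_{t_p}.
\]
It has dimension $p$ and codimension $q$. We write $U=\{\tau>0\}$ and $Z=\overline U\times K$, and we let $\pi:T\to B$ be the projection.

\begin{lemma}\label{basicLemma}
The basic forms of $\F_\tau$ are exactly the pullbacks to $M$ of the forms $\pi^*\gamma+\beta_0$ on $T$, where $\gamma\in\Omega(B)$ and $\beta_0$ vanishes at every point of $Z$.
\end{lemma}

\begin{proof}
The set $Z$ is the closure of its interior and contains the support of $\tau V$. So if $\beta=\pi^*\gamma+\beta_0$, then $\tau V\lrcorner\beta=0$ and $\tau V\lrcorner d\beta=0$. Hence the pullback of $\beta$ is basic.

Conversely, let $\beta$ be the restriction of a basic form to $T\times\{0\}$. It is invariant under the holonomy map $\Phi(b,z)=(b,\exp(\tau(b)V)z)$. Let $c$ be one of the sinks above. On the product of $U$ with the basin of $c$, the iterates $\Phi^j$ converge locally in $C^1$ to the map $(b,z)\mapsto(b,c)$. For the derivative in $b$, note that it involves $j\,d\tau\cdot V(\exp(j\tau V)z)$, which decays exponentially.

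Therefore $\beta=\pi^*\gamma_c$ on this product and on its closure, where $\gamma_c=\beta|_{B\times\{c\}}$. In case (II) the two forms $\gamma_c$ agree on $\overline U$, because the closed balls meet. In both cases $\beta-\pi^*\gamma_c$ vanishes on $Z$. A basic form is determined by its restriction to $T\times\{0\}$, which is a transversal meeting every leaf. The lemma follows.
\end{proof}

Let $O$ be the interior of $\overline U$. We assume that $O$ is the interior of a compact surface with corners $\widehat O$, and that the inclusion of $O$ extends to an immersion of $\widehat O$ onto $\overline U$. Two corners of $\widehat O$ may have the same image. We write $P_Y(\xi)=\sum_k\dim H_k(Y;\R)\,\xi^k$ for the Poincar\'e polynomial of a space $Y$.

\begin{proposition}\label{bettiProp}
The antibasic Betti numbers of $\F_\tau$ are finite, and
\begin{equation}\label{bettiFormula}
\sum_kh_a^k\,\xi^k=P_M(\xi)-P_T(\xi)+P_O(\xi)\big(P_W(\xi)-1\big).
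\end{equation}
\end{proposition}

\begin{proof}
We grade forms on each manifold by codegree, so that fiber integration preserves the grading. Let $\Omega_Z$ be the complex of forms on $T$ supported in $Z$, and define $\Omega_{\overline U}\subset\Omega(B)$ similarly. A form on $T$ annihilates all forms vanishing on $Z$ exactly when it lies in $\Omega_Z$. By Lemma \ref{basicLemma}, $\alpha\in\A(M)$ if and only if $\int_{\T^p}\alpha$ lies in
\[
\A_T=\ker\Big(\int_F:\Omega_Z\to\Omega_{\overline U}\Big).
\]
The map $\int_{\T^p}$ is split by wedging with a volume form. The map $\int_F$ is split by wedging with a top-degree form of integral $1$ supported in $W$. With $\mathcal N=\ker\int_{\T^p}$, we obtain isomorphisms of complexes
\begin{equation}\label{splitFormula}
\A(M)\cong\mathcal N\oplus\A_T,\qquad
\Omega(M)\cong\mathcal N\oplus\Omega(T),\qquad
\Omega_Z\cong\A_T\oplus\Omega_{\overline U}.
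\end{equation}

It remains to compute the homology of $\Omega_Z$ and $\Omega_{\overline U}$. (Complexes of this kind are studied much more generally in \cite{BP}.) The interior $O\times W$ of $Z$ is also the interior of the compact manifold with corners $\widehat Z=\widehat O\times\widehat W$, where $\widehat W$ is $F$ or a disjoint union of two closed balls. A form supported in $Z$ vanishes to infinite order on $\partial Z$. Conversely, a form on $\widehat Z$ that vanishes to infinite order on the boundary extends smoothly by zero from $O\times W$ to $T$. Thus $\Omega_Z$ is the complex of such forms on $\widehat Z$.

Choose a vector field on $\widehat Z$ that points strictly inward along every face. Pushing forward by its forward flow, and extending by zero, preserves both $\Omega_Z$ and the subcomplex $\Omega_c(O\times W)$. So does the associated homotopy operator. At time $1$ the pushforward maps $\Omega_Z$ into $\Omega_c(O\times W)$, so the inclusion of this subcomplex is a homotopy equivalence. By Poincar\'e duality, $H_k(\Omega_Z)\cong H_k(O\times W;\R)$. In the same way, $H_k(\Omega_{\overline U})\cong H_k(O;\R)$. Now \eqref{bettiFormula} follows from \eqref{dualFormula}, \eqref{splitFormula} and the K\"unneth formula.
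\end{proof}

\section{The failure of foliated homotopy invariance}\label{mainSection}

\begin{theorem}\label{mainTheorem}
Let $p\geq1$, $q\geq3$ and $N\geq1$. Let $B$ be the closed oriented surface of genus $N$, and let $M=B\times\T^{p+q-2}$. There are smooth foliations $\F_0,\dots,\F_N$ of $M$, of dimension $p$ and codimension $q$, such that:
\begin{enumerate}
\item[(a)] any two of them are smoothly foliated homotopy equivalent;
\item[(b)] all their antibasic Betti numbers are finite;
\item[(c)] $h_a^k(\F_0)<h_a^k(\F_1)<\dots<h_a^k(\F_N)$ for every $k$ with $1\leq k\leq q-1$.
\end{enumerate}
If $q\geq4$, there is also a family satisfying \textup{(a)} and \textup{(b)} with $h_a^0(\F_j)=2N+j$. Both families can be chosen arbitrarily $C^\infty$-close to the fibration $M\to B\times\T^{q-2}$.
\end{theorem}

\begin{proof}
Choose disjoint open discs $D_1,\dots,D_N,E_1,\dots,E_N$ in the sphere, and identify each with $\R^2$. In each $E_i$, remove the interiors of $\Delta_\pm$ and attach an oriented handle joining the two boundary circles. The result is $B$.

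For $0\leq j\leq N$, define a smooth function $\tau^j$ on $B$ from the functions of Proposition \ref{planeProp} as follows. If $i\leq j$, use $\tau_1$ on $D_i$ and $\tau_0$ on $E_i$. If $i>j$, use $\tau_0$ on $D_i$ and $\tau_1$ on $E_i$. Put $\tau^j=1$ on the handles and $\tau^j=0$ elsewhere. Let $\F_j=\F_{\tau^j}$.

By Proposition \ref{planeProp}(c), the maps and homotopies of that proposition extend by the identity to $B$. So any two of the level spaces $(B,\tau^j)$ are level homotopy equivalent. The leaves of $\F_\tau$ over a point $b\in B$ depend only on the number $\tau(b)$. Hence the product of a level map with the identity of $F\times\T^p$ is a foliated map. This proves (a).

Let $O_j$ be the interior of the support of $\tau^j$. If $i>j$, the discs $D_i$ and $E_i$ contribute to $O_j$ an open rectangle and two open squares joined by a tube. The latter is an annulus, so the Poincar\'e polynomial of this contribution is $2+\xi$. If $i\leq j$, they contribute two open squares and an open rectangle with a handle. The latter is a punctured torus, so the polynomial is $3+2\xi$. Therefore
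\begin{equation}\label{OFormula}
P_{O_j}(\xi)=N(2+\xi)+j(1+\xi).
\end{equation}
Proposition \ref{bettiProp} applies. It gives (b) and
\[
\sum_k\big(h_a^k(\F_j)-h_a^k(\F_0)\big)\xi^k=j(1+\xi)\big(P_W(\xi)-1\big).
\]
For $V$ of type (I), the right side is $j\big((1+\xi)^{q-1}-(1+\xi)\big)$. For $j\geq1$, its coefficients are positive in degrees $1,\dots,q-1$, which proves (c). For $V$ of type (II) we have $P_W=2$, and the constant term of \eqref{bettiFormula} is $2N+j$.

Finally, nothing above changes if $V$ is multiplied by a small positive constant. As this constant tends to $0$, the foliations converge to the fibration.
\end{proof}

Together with Proposition \ref{topProp}, this gives the following.

\begin{corollary}\label{sharpCor}
Consider foliations of closed oriented manifolds with a fixed leaf dimension $p\geq1$ and a fixed codimension $q\geq1$. Suppose that $(q,k)$ is not one of $(2,0)$, $(2,1)$, $(3,0)$. Then $h_a^k$ is a foliated homotopy invariant if and only if $k\geq q$ or $q=1$.
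\end{corollary}

Our construction needs two transverse dimensions for $B$ and at least one for $F$. To reach degree $0$ it needs two for $F$. It therefore leaves the following open.

\begin{problem}
Are $h_a^0$ and $h_a^1$ foliated homotopy invariants in codimension two? Is $h_a^0$ a foliated homotopy invariant in codimension three?
\end{problem}

\section{Examples}\label{examplesSection}

We record the cases of Theorem \ref{mainTheorem} of lowest dimension. In both, $N=1$ and $p=1$, so that $B=\T^2$ and the foliations are flows.

\begin{example}
Let $q=3$. On $\T^4=\T^2\times\T^1\times\T^1$, with coordinates $(b,z,t)$, the foliations $\F_0$ and $\F_1$ are generated by
\[
\partial_t+\tau^j(b)\sin(2\pi z)\,\partial_z,\qquad j=0,1.
\]
Here $P_M-P_T=\xi(1+\xi)^3$ and $P_W-1=\xi$. By \eqref{bettiFormula} and \eqref{OFormula},
\begin{align*}
(h_a^0,h_a^1,h_a^2,h_a^3,h_a^4)(\F_0)&=(0,3,4,3,1),\\
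(h_a^0,h_a^1,h_a^2,h_a^3,h_a^4)(\F_1)&=(0,4,5,3,1).
\end{align*}
The difference in degree one has a simple meaning. The $z$-circle over each square of $D_1$ can be smoothed to an antibasic cycle. If the two squares share a side, these cycles bound a smooth antibasic chain that crosses the side. If they share only a corner, every smooth antibasic chain vanishes to infinite order there after integration over $t$, and the two classes are independent.

These flows are smoothly foliated homotopy equivalent. By Theorem \ref{transverseTheorem}, they are not leafwise homotopy equivalent.
\end{example}

\begin{example}
Let $q=4$, and let $V$ be of type \textup{(II)} on $\T^2$. We obtain two smoothly foliated homotopy equivalent flows on $\T^5$. Now $P_M-P_T=\xi(1+\xi)^4$ and $P_W-1=1$, so
\begin{align*}
(h_a^0,\dots,h_a^5)(\F_0)&=(2,2,4,6,4,1),\\
(h_a^0,\dots,h_a^5)(\F_1)&=(3,3,4,6,4,1).
\end{align*}
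Thus invariance fails even in degree zero, where the antibasic cohomology of a Riemannian foliation vanishes \cite[Section 7]{HR}.
\end{example}

\end{document}
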